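\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{{\sf G}}
\newcommand{\X}{{\sf X}}
\newcommand{\height}{\mathrm{H}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title[Lifting integral points without a spectral gap]{Lifting integral points on affine homogeneous varieties without a spectral gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gorodnik and Nevo proved that on an affine homogeneous variety of a simply connected simple group, every solution of a congruence that lifts to an $S$-integral point has a lift of height polynomial in the norm of the modulus. The known proofs rest on property $(\tau)$, and hence on the theory of automorphic forms. We give a short proof from classical facts about algebraic groups, valid for all number fields, groups and moduli. It consists of
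\begin{enumerate}
\item a pigeonhole argument with commutators of integral and rational points, which solves the problem in a deep congruence subgroup,
\item a conjugation, which carries this solution to the required level.
\end{enumerate}
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $F$ be a number field with ring of integers $O$. Let $V_F$ be its set of absolute values, normalised to extend the usual ones on $\mathbb{Q}$. The height of $x\in F^n$ is
$$
\height(x)=\prod_{v\in V_F}\height_v(x),
$$
where $\height_v$ is the Euclidean norm for Archimedean $v$ and the maximum norm otherwise. Fix a finite set $S\subset V_F$ that includes the Archimedean places, and let $O_S$ be the ring of $S$-integers. Ideals of $O_S$ are assumed to be nonzero. We put $\N(\fa)=|O_S/\fa|$ and write $\pi_\fa$ for reduction modulo $\fa$.

\subsection{Lifts of polynomial height}

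Let $\G\subset\mathrm{GL}_m$ be a connected, simply connected, $F$-simple algebraic group that acts transitively on an affine variety $\X$. We assume that $\X$ and the action are given by polynomials over $O_S$. Our purpose is to give a new proof of the following result.

\begin{theorem}[{\cite[Th.~1.1]{GN3}}]\label{th:main}
There is $\sigma>0$ with the following property. For any proper ideal $\fa$ of $O_S$, each $\bar x\in\pi_\fa(\X(O_S))$ is the reduction of a point $x\in\X(O_S)$ with
$$
\height(x)\le \N(\fa)^\sigma .
$$
\end{theorem}

The statement in \cite{GN3} also assumes that $\N(\fa)$ is large and that the module $\mathrm{Lie}(\G)\cap\M_m(O_S)$ is free. We use neither assumption.

Gorodnik and Nevo deduce the theorem from their uniform count of lattice points in congruence subgroups \cite{GN2}. They also record a shorter deduction, due to Sarnak, from the logarithmic diameter of the congruence quotients of $\G(O_S)$, which form a family of expanders \cite[Rem.~1.2]{GN3}. In both arguments the difficulty lies in property $(\tau)$. Its proof combines work of Kazhdan, Selberg, Jacquet--Langlands and Burger--Sarnak with cases of Langlands functoriality, and was completed by Clozel \cite{Cl}. Clozel's part can be replaced by an effective adelic equidistribution theorem \cite{EMMV}, which still takes property $(\tau)$ in type $A_1$ as an input. For $\mathrm{SL}_n(\mathbb{Z})$ there is an elementary and essentially sharp argument, due to Sarnak for $n=2$ and to Kamber and Varj\'u in general \cite{KV}. It solves a linear equation for the last row of the matrix, and so is special to that group.

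The proof below uses no spectral gap, ergodic theorem, lattice point asymptotics or product theorem. It treats isotropic and anisotropic groups of all types alike.

\begin{remark}
Our exponent $\sigma$ is much larger than the one expressed through the spectral gap in \cite[Th.~2.1]{GN3}. We do not recover that numerical value, nor the counting and sieving results of \cite{GN3}.
\end{remark}

\subsection{Commutators with rational points}

Congruences are easy to solve in rational points $g\in\G(F)$, because $\G$ contains many rational curves. The denominator of $g$ disappears from the commutator $g\delta g^{-1}\delta^{-1}$ when $\delta\in\G(O_S)$ is trivial modulo the square of that denominator, and the pigeonhole principle supplies such a $\delta$ of polynomial height. The obstacle is that $\delta$ depends on $g$. However, one $\delta$ serves any $k$ given points, while the number of possible leading terms of $\delta$ is bounded by a power of the modulus that does not depend on $k$. So for large $k$ a single leading term serves a dense set of points, and sums of Lie brackets then fill a whole layer of the congruence filtration.

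Several ingredients are borrowed. Commutators in congruence layers are the basis of the Solovay--Kitaev method, which gives polylogarithmic diameter bounds \cite{GS,Di}. The closest argument known to us is that of Bourgain and Varj\'u \cite[\S4]{BV}, who move one element of a layer by the adjoint action and then take sums and brackets. They get a dense set from the equidistribution theorem of Bourgain, Furman, Lindenstrauss and Mozes, and they use expansion for square-free moduli. Here rational points replace both inputs. Pigeonholing over $k$-tuples is a form of the tensor power trick, akin to dependent random choice \cite{FS}. Lemma~\ref{l:sum} combines Vinogradov's bilinear estimate with a standard density increment. Reaching a deep congruence subgroup first and the whole group afterwards is modelled on Platonov's proof of strong approximation \cite[\S7.4]{PR}. Lemmas~\ref{l:root} and~\ref{l:red} are standard, and we include their proofs.

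\subsection{Notation and classical results}\label{sec:classical}

Until the proof of Theorem~\ref{th:main} at the end of the paper, we assume that $\G$ is absolutely almost simple and that $\prod_{v\in S}\G(F_v)$ is noncompact. Note that $\G\subset\mathrm{SL}_m$. We set
\begin{align*}
\Gamma&=\G(O_S), & \Gamma(\fa)&=\{\gamma\in\Gamma:\ \gamma\equiv I \bmod \fa\},\\
K_v&=\G(O_v), & K_v(\lambda)&=\{y\in K_v:\ y\equiv I\bmod \lambda\},\\
d&=\dim\G, & \fg_v&=\mathrm{Lie}(\G)(F_v)\cap \M_m(O_v).
\end{align*}
Here $v\notin S$, and $O_v\subset F_v$ is the valuation ring, with maximal ideal $\fp_v$ and residue field $f_v$. For $g\in\G(F)$, let $\|g\|$ be the largest of the operator norms of $g^{\pm1}$ on $F_v^m$, $v\in S$. It is submultiplicative. Implied constants may depend on $F$, $S$, $\G$ and $\X$, but never on a modulus or on a place $v\notin S$.

We rely on the following classical facts.

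\begin{enumerate}
\item[(A)] \emph{Strong approximation} \cite[Th.~7.12]{PR}. The group $\G(F)$ is dense in $\G(\mathbb{A}^S)$, where $\mathbb{A}^S$ denotes the adeles away from $S$. Hence $\Gamma$ is dense in $\prod_{v\notin S}K_v$ and Zariski dense in $\G$.
\item[(B)] \emph{Unirationality} \cite[Th.~18.2]{Bo2}. There is a dominant rational map, defined over $F$, from an affine space to $\G$.
\item[(C)] \emph{The Tits alternative} \cite{Ti}. Being Zariski dense, $\Gamma$ contains a free group of rank two.
\item[(D)] \emph{Reduction theory} (\cite{Bo1}, \cite[I.2.1]{MW}). Choose a maximal $F$-split torus $\mathbb{G}_{\rm m}^r\subset\G$. Let $T=\mathbb{R}_{>0}^r$ be embedded in it diagonally at the Archimedean places. Then $\G(\mathbb{A})=\G(F)\,T\,\Omega$ for a compact set $\Omega$. (A Siegel set is contained in a set of the form $T\Omega$.)
\item[(E)] \emph{The $p$-adic logarithm.} If $v\mid p$ and $0\ne\lambda\in 2pO_v$, then $\log$ and $\exp$ are inverse bijections between $K_v(\lambda)$ and $\lambda\fg_v$. The power series shows that $y\equiv I+\log y\bmod \lambda^2/2$ for $y\in K_v(\lambda)$.
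\end{enumerate}
We also use the good reduction of $\G$ at almost all places, recalled in Lemma~\ref{l:root}. As in \cite{GN3}, the passage from $\G$ to $\X$ uses the finiteness of the number of integral orbits.

\section{Lifting in deep congruence subgroups}\label{sec:deep}

We begin by fixing some data. The map in (B) is a submersion at some $F$-point. Restricting it to lines through this point and translating, we get rational curves $g_1(t),\dots,g_d(t)$ in $\G$ such that $g_i(0)=I$ and the vectors $Y_i=g_i'(0)$ form a basis of $\mathrm{Lie}(\G)$. After replacing $t$ by an integer multiple, we can write
\begin{equation}\label{eq:curves}
g_i(t)^{\pm1}=\Delta(t)^{-1}P_i^\pm(t),\qquad P_i^\pm\in\M_m(O[t]),\quad \Delta\in O[t],\quad \Delta(0)=1 .
\end{equation}
In particular the $Y_i$ are integral.

Fix a noncentral element $\delta_0\in\Gamma$. Since $\Gamma$ acts absolutely irreducibly on $\mathrm{Lie}(\G)$, Burnside's theorem gives a finite set $\Sigma\subset\Gamma$ such that $\mathrm{Ad}(\Sigma)$ spans $\mathrm{End}_F(\mathrm{Lie}(\G))$. Also $\mathrm{Lie}(\G)$ is perfect. Clearing denominators in these two statements, we find a positive integer $c$ such that for all $v\notin S$:
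\begin{enumerate}
\item[($c_1$)] if $z$ is an entry of $Z\in\fg_v$, then the $O_v$-span of $\mathrm{Ad}(\Sigma)Z$ contains $cz\fg_v$;
\item[($c_2$)] the $O_v$-span of the brackets of elements of $\fg_v$ contains $c\fg_v$.
\end{enumerate}
Call $v\notin S$ \emph{bad} if it divides $c$, and \emph{good} otherwise. Passing to a multiple of $c$, we may also assume:
\begin{enumerate}
\item[($c_3$)] $c$ is even, and is divisible in $O_S$ by some entry of some $Y_i-\delta_0Y_i\delta_0^{-1}$;
\item[($c_4$)] if $v$ is good, then $v$ is unramified over $\mathbb{Q}$, the $Y_i$ form a basis of $\fg_v$, the Lie algebra $\fg_v/\fp_v\fg_v$ has trivial centre, and Lemma~\ref{l:root} below applies to $v$.
\end{enumerate}

Given a proper ideal $\fq$ of $O_S$, put
$$
Q=\N(\fq),\qquad R=\prod_{v\mid\fq}O_v,\qquad K=\prod_{v\mid \fq}K_v,\qquad \fg_R=\prod_{v\mid\fq}\fg_v ,
$$
and let $q$ generate $\fq R$. The letters $\lambda,\mu,\nu,\rho,r$ denote non-zero-divisors of $R$. We write $K(\lambda)=\prod K_v(\lambda_v)$ and $(\lambda)=O_S\cap\lambda R$. The ideal $(\lambda)$ has norm $\N(\lambda)=|R/\lambda R|$.

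An element $g\in\G(F)$ is called \emph{small} if $\|g\|\le Q^{O(1)}$. Inverses and bounded products of small elements are small. We say that $\delta\in\Gamma$ has \emph{depth} $\mu$ if $\delta\in K(\mu)$ and the entries of the matrices
$$
Z_i(\delta)=\mu^{-1}(Y_i-\delta Y_i\delta^{-1})\in\fg_R,\qquad 1\le i\le d,
$$
together generate an ideal of $R$ that contains $c$. This condition depends only on $\mu R$. It forces $\delta\ne I$, and taking the norm of a nonzero entry of $\delta-I$ gives
\begin{equation}\label{eq:depth}
\N(\mu)\le(2\|\delta\|)^{O(1)} .
\end{equation}

\begin{proposition}\label{p:deep}
Let $\fb$ be an ideal prime to $\fq$ with $\N(\fb)\le Q^3$. Suppose that for each ideal $\fd$ prime to $\fq$ we are given $\delta_\fd\in\Gamma(\fd)$, of some depth $\mu_\fd$, with $\|\delta_\fd\|\le \N(\fd\fq)^{C}$. Then there are $\nu$, equal to one of the elements $\mu_\fd q$, and $\rho$ such that
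$$
\N(\nu)\le Q^{O(1)},\qquad \N(\rho)\ll Q^{1/2},
$$
and every coset $yK(\nu^2q)$ with $y\in K(\nu^2\rho)$ contains a small element of $\Gamma(\fb)$. The implied constants may depend on $C$.
\end{proposition}

\begin{proof}
\emph{Step 1: one commutator.} For each $s\in R/qR$ choose $t_s\in O$ with $t_s\equiv qs\bmod q^2$. Since $Q^2\in\fq^2$, we can take all conjugates of $t_s$ to be $O(Q^2)$. The algebraic integer $\Delta(t_s)$ is congruent to $1$ modulo $\fq$, so it is nonzero. By the product formula its absolute values are at least $Q^{-O(1)}$. Hence $g=g_i(t_s)$ is small.

Suppose that $\delta\in\Gamma(\Delta(t_s)^2\fb)$ is small and has depth $\mu$. By \eqref{eq:curves}, the element $g\delta g^{-1}=I+g(\delta-I)g^{-1}$ lies in $\Gamma(\fb)$. So $g\delta g^{-1}\delta^{-1}$ is a small element of $\Gamma(\fb)$. Writing $[U,V]=UV-VU$, we have the identity
\begin{equation}\label{eq:comm}
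g\delta g^{-1}\delta^{-1}=I+[g-I,\delta-I]\,g^{-1}\delta^{-1}.
\end{equation}
Since $g\equiv I+qsY_i\bmod q^2$ and $\delta\equiv I\bmod\mu$, it gives
\begin{equation}\label{eq:first}
g\delta g^{-1}\delta^{-1}\equiv I+\mu q\,sZ_i(\delta)\mod \mu q^2 .
\end{equation}

\emph{Step 2: many commutators with the same leading term.} Let $k=16(m^2+2)$. To a tuple $(s_1,\dots,s_k)\in(R/qR)^k$ attach
$$
\fd=\Delta(t_{s_1})^2\cdots\Delta(t_{s_k})^2\,\fb,\qquad \delta=\delta_\fd,\qquad \mu=\mu_\fd .
$$
Then $\delta$ is small, and Step 1 applies to it with each of $s_1,\dots,s_k$. Colour the tuple by the pair $(\mu R,\ \delta\bmod \mu q)$.

By \eqref{eq:depth} we have $\N(\mu)\le Q^{C'}$ for a constant $C'>0$. So the number of possible ideals $\mu R$ is at most
$$
Q\sum_{\mu R}\N(\mu)^{-1/C'}=Q\prod_{v\mid\fq}\bigl(1-|f_v|^{-1/C'}\bigr)^{-1}\ll Q^2,
$$
because the factor at $v$ is at most $2\le |f_v|$ outside a fixed finite set of places. Given $\mu R$, there are at most $Q^{m^2}$ possibilities for $\delta\bmod\mu q$. Thus there are $O(Q^{m^2+2})$ colours.

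Take the most frequent colour, and let $A\subset R/qR$ be the set of all coordinates of tuples of that colour. These tuples lie in $A^k$, so $|A|^k\gg Q^{k-m^2-2}$, that is,
\begin{equation}\label{eq:dense}
|A|/Q\gg Q^{-1/16}.
\end{equation}
Fix $\delta$ and $\mu$ attached to one of these tuples, and put $\nu=\mu q$. List the matrices $\mathrm{Ad}(\gamma)Z_i(\delta)$, for $\gamma\in\Sigma$ and $1\le i\le d$, as $W_1,W_2,\dots$. Modulo $q$ they do not change if $\delta$ is replaced by the element attached to another tuple of the same colour. Hence, conjugating \eqref{eq:first} by $\Sigma$, we obtain for every $j$ and every $s\in A$ a small $h\in\Gamma(\fb)$ with
\begin{equation}\label{eq:second}
h\equiv I+\nu sW_j\mod\nu q .
\end{equation}
Since $q\mid\nu$, quotients of such elements give \eqref{eq:second} for all $s\in A-A$.

\emph{Step 3: brackets.} Say that $W\in\fg_R$ is \emph{reached} if some small element of $\Gamma(\fb)$ is congruent to $I+\nu^2W$ modulo $\nu^2q$. This depends only on $W\bmod q$, and a bounded sum of reached elements is reached. Applying \eqref{eq:comm} to two elements as in \eqref{eq:second}, we see that $ss'[W_j,W_{j'}]$ is reached for all $s,s'\in A-A$.

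By \eqref{eq:dense} and Lemma~\ref{l:sum} below, there is $r$ with $\N(r)\ll Q^{1/4}$ such that every element of $\sum_{j,j'}r^2R\,[W_j,W_{j'}]$ is reached. By ($c_1$) and the definition of depth, the span of the $W_j$ contains $c^2\fg_R$. By ($c_2$), the span of their brackets contains $c^5\fg_R$. So all of $\rho\fg_R$ is reached, where $\rho=c^5r^2$ satisfies $\N(\rho)\ll Q^{1/2}$.

Finally, let $y\in K(\nu^2\rho)$. Fact (E) applies with $\lambda=\nu^2\rho$, since $c$ is even and good places are unramified. It gives $y\equiv I+\nu^2W\bmod\nu^2q$ with $W=\nu^{-2}\log y\in\rho\fg_R$. This $W$ is reached, as required.
\end{proof}

It remains to prove the statement about sums and products used in Step 3.

\begin{lemma}\label{l:sum}
There is an integer $\ell$, depending only on $F$, with the following property. If $A\subset R/qR$ has density $\eta>0$, then for some $r$ with $\N(r)\le\eta^{-4}$, every element of $r^2R$ is congruent modulo $q$ to a sum of $\ell$ products $ss'$ with $s,s'\in A-A$.
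\end{lemma}

\begin{proof}
Regard $A$ as a subset of $R$, which we equip with its Haar probability measure. Choose $a\in A$ and $r$ to maximise
$$
\N(r)^{3/4}\vol(A\cap(a+rR)).
$$
This quantity equals $\eta$ when $r=1$ and never exceeds $\N(r)^{-1/4}$. So the maximum exists, and $\N(r)\le\eta^{-4}$. Let $x,x'$ be independent uniformly distributed elements of $\{x\in R: a+rx\in A\}$. By maximality, $x$ lies in any given class modulo any $\lambda$ with probability at most $\N(\lambda)^{-3/4}$.

Let $\psi$ be an additive character of $R/qR$, and let $\lambda R$ be the largest ideal of $R$ on which it is trivial. The matrix $(\psi(zz'))_{z,z'\in R/\lambda R}$ is $\N(\lambda)^{1/2}$ times a unitary matrix. Hence
$$
|\mathbb{E}\,\psi(xx')|\le \N(\lambda)^{1/2}\sum_{z\in R/\lambda R}\mathbb{P}(x\equiv z)^2\le \N(\lambda)^{-1/4}.
$$
At most $\N(\lambda)$ characters correspond to a given $\lambda R$. By Fourier inversion, a sum of $\ell$ independent copies of $xx'$ lies in any given class modulo $q$ with probability at least
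$$
Q^{-1}\Bigl(1-\sum_{\lambda R\ne R}\N(\lambda)^{1-\ell/4}\Bigr)\ge Q^{-1}\bigl(2-\zeta_F(\ell/4-1)\bigr).
$$
This is positive when $\ell$ is large. Now multiply by $r^2$, and note that $rx,rx'\in A-A$.
\end{proof}

\section{Lifting on groups and on homogeneous varieties}\label{sec:lifting}

Let $L(\fa)$ be the least number such that every coset of $\Gamma(\fa)$ in $\Gamma$ contains an element $\gamma$ with $\log\|\gamma\|\le L(\fa)$. Theorem~\ref{th:main} will follow from the case of the group itself.

\begin{theorem}\label{th:group}
For all proper ideals $\fa$ of $O_S$, we have $L(\fa)\ll\log\N(\fa)$.
\end{theorem}

The proof is a descent based on the following observation. If each element of $\Gamma(\fa')$ is congruent modulo $\fa$ to an element of $\Gamma$ of norm at most $B$, then
\begin{equation}\label{eq:descent}
L(\fa)\le L(\fa')+\log B .
\end{equation}
At the good places the descent step is as follows.

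\begin{proposition}\label{p:good}
Let $\fq$ be a proper ideal prime to $c$, and let $\fb$ be prime to $\fq$ with $\N(\fb)\le Q^3$. Then there is an ideal $\fq'$, composed of primes dividing $\fq$, such that
$$
\N(\fq')\ll Q^{1/2}\qquad\hbox{and}\qquad L(\fq\fb)\le L(\fq'\fb)+O(\log Q).
$$
\end{proposition}

\begin{proof}
We first verify the hypothesis of Proposition~\ref{p:deep}. By (C), the group $\Gamma$ has $2^n$ elements of norm $e^{O(n)}$. Two of them agree modulo $\fd\fq$ as soon as $2^n>\N(\fd\fq)^{m^2}$. This gives $\delta\in\Gamma(\fd\fq)$ with $\delta\ne I$ and $\|\delta\|\le\N(\fd\fq)^{O(1)}$. Let $\mu$ generate the ideal of $R$ spanned by the entries of $\delta-I$, so that $q\mid\mu$. By (E), we have $\delta\equiv I+\mu X\bmod\mu^2$, where $X\in\fg_R$ is nonzero modulo $\fp_v$ for every $v\mid\fq$. Then $Z_i(\delta)\equiv[Y_i,X]\bmod \mu$. By ($c_4$), these matrices do not all vanish modulo $\fp_v$. Thus $\delta$ has depth $\mu$.

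Take $\nu$ and $\rho$ from Proposition~\ref{p:deep}, and put $\fq'=(\rho)$. Let $u$ and $\theta$ be the products over $v\mid\fq$ of the homomorphisms in Lemma~\ref{l:root} below. By part (iii) of that lemma, the image in $K$ of any element of $\Gamma(\fq'\fb)$ is a product of $O(1)$ elements of the form
$$
\xi=w\,u(\rho z)\,w^{-1},\qquad w\in K,\quad z\in R .
$$
By \eqref{eq:descent}, it is enough to find a small element of $\Gamma(\fb)$ in each coset $\xi K(q)$.

Put $a=w\,\theta(\nu)^{-1}$. Parts (i) and (ii) of Lemma~\ref{l:root}, together with (E), give
$$
a^{-1}\xi a=u(\nu^2\rho z)\in K(\nu^2\rho),\qquad aK(\nu^2q)a^{-1}\subset K(q),
$$
and show that $\N(\nu)^ma$ is integral. Lemma~\ref{l:red} below therefore provides a small $x\in\G(F)$ that lies in $aK$, and lies in $K_v$ for all $v\notin S$ not dividing $\fq$. Congruence subgroups are normal in $K$, so
$$
x^{-1}\xi x\in K(\nu^2\rho),\qquad xK(\nu^2q)x^{-1}\subset K(q).
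$$
By Proposition~\ref{p:deep}, the coset $x^{-1}\xi x\,K(\nu^2q)$ contains a small $h\in\Gamma(\fb)$. Then $xhx^{-1}$ is small and lies in $\xi K(q)$. In particular it is integral at the places dividing $\fq$. At the other places outside $S$ we have $x\in K_v$, so $xhx^{-1}\in\Gamma(\fb)$.
\end{proof}

We now supply the two lemmas that were used.

\begin{lemma}\label{l:root}
For almost all $v$ there are homomorphisms $u:\mathbb{G}_{\rm a}\to\G$ and $\theta:\mathbb{G}_{\rm m}\to\G$, defined over $O_v$, such that for all nonzero $t\in O_v$:
\begin{enumerate}
\item[(i)] $\theta(t)u(z)\theta(t)^{-1}=u(t^2z)$;
\item[(ii)] $t^2\,\theta(t)^{-1}\fg_v\theta(t)\subset\fg_v$, and the matrix $t^m\theta(t)^{-1}$ is integral;
\item[(iii)] every element of $K_v(t)$ is a product of $O(1)$ elements of $K_v$-conjugates of $u(tO_v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For almost all $v$, the closure of $\G$ in $\mathrm{GL}_m$ over $O_v$ is a smooth, simply connected semisimple group scheme. It has a Borel subgroup and a maximal torus in it, both defined over $O_v$ (see \cite{Co}). The highest root is Galois invariant, so its root subgroup $u$ and its coroot $\theta$ are defined over $O_v$. This gives (i). The highest root is long, so the weights of $\theta$ on $\fg_v$ lie in $[-2,2]$. Its weights on $O_v^m$ are those of an $m$-dimensional representation of $\mathrm{SL}_2$, so they lie in $[-m,m]$. This gives (ii).

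The vector $u'(0)$ is nonzero modulo $\fp_v$. So by ($c_1$), for almost all $v$ there are $\gamma_1,\dots,\gamma_d\in\Sigma$ such that the vectors $\mathrm{Ad}(\gamma_i)u'(0)$ form a basis of $\fg_v$. The polynomial map
$$
\Phi(z_1,\dots,z_d)=\gamma_1u(z_1)\gamma_1^{-1}\cdots\gamma_du(z_d)\gamma_d^{-1}
$$
has degree at most $dm$, and its differential at $0$ is an isomorphism $O_v^d\to\fg_v$. By Hensel's lemma, $\Phi$ maps $(tO_v)^d$ onto $K_v(t)$ when $t\in\fp_v$.

To treat units $t$, it now suffices to show that $\G(f_v)=U^{O(1)}$, where $U$ is the union of the conjugates of $u(f_v)$. We may assume that $|f_v|$ is large. Then $\G(f_v)$ is perfect and simple modulo its centre \cite[Th.~24.17]{MT}, so $U$ generates it. Some $d$ coordinates of $\Phi$ have a Jacobian that is nonzero modulo $\fp_v$ at the origin, and hence at half or more of the points of $f_v^d$. By B\'ezout's theorem, each fibre of $\Phi$ contains $O(1)$ such points. Therefore $|U^d|\gg|f_v|^d\gg|\G(f_v)|$. Along a geodesic in the Cayley graph defined by $U$, the balls of radius $d$ about every $(2d+1)$-th vertex are disjoint. So this graph has diameter $O(1)$.
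\end{proof}

\begin{lemma}[{cf.~\cite[I.2.2]{MW}}]\label{l:red}
Let $a\in\G(\mathbb{A}^S)$, and let $M$ be a positive integer such that $Ma_v$ is integral for all $v\notin S$. Then there is $x\in\G(F)$ with $\|x\|\ll M^{O(1)}$ and $x\in a_vK_v$ for all $v\notin S$.
\end{lemma}

\begin{proof}
Put $a_v=I$ for $v\in S$, and use (D) to write $a=xb\omega$ with $x\in\G(F)$, $b\in T$ and $\omega\in\Omega$. At the finite places $x=a_v\omega_v^{-1}$. So $x$ is bounded at the finite places of $S$, and $M_0Mx\in\M_m(O)$ for a fixed positive integer $M_0$. At the Archimedean places $x=\omega_v^{-1}b^{-1}$.

Fix a basis $e_1,\dots,e_m\in O^m$ of $F^m$ that diagonalises the split torus, and write $be_j=\chi_je_j$ with $\chi_j>0$. The vector $M_0Mxe_j\in O^m$ is nonzero, and all its conjugates are $O(M/\chi_j)$. Hence $\chi_j\ll M$. Since $\prod_j\chi_j=1$, it follows that $\|x\|\ll M^m$.

By (A), the projection of $\Omega$ to $\G(\mathbb{A}^S)$ is covered by finitely many fixed cosets $\tau\prod_{v\notin S}K_v$ with $\tau\in\G(F)$. One of the elements $x\tau$ has the required properties.
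\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:group}]
First let $\fq$ be prime to $c$, and apply Proposition~\ref{p:good} repeatedly with $\fb=c^2O_S$. As long as $\N(\fq)$ exceeds a fixed constant, each step replaces $\fq$ by an ideal of norm at most $\N(\fq)^{2/3}$. The errors are bounded by a geometric series, and there are only finitely many ideals of bounded norm. Thus
\begin{equation}\label{eq:good}
L(c^2\fq)\ll\log(2\N(\fq))\qquad\hbox{for all $\fq$ prime to $c$.}
\end{equation}

By the same iteration, it suffices to find for each proper ideal $\fa$ an ideal $\fa'$ with
\begin{equation}\label{eq:step}
\N(\fa')\ll\N(\fa)^{11/12}\qquad\hbox{and}\qquad L(\fa)\le L(\fa')+O(\log\N(\fa)).
\end{equation}
Write $\fa=\fa_1\fa_2$, with $\fa_1$ composed of good primes and $\fa_2$ of bad primes. If $\N(\fa_1)\ge\N(\fa_2)$, then Proposition~\ref{p:good} with $\fq=\fa_1$ and $\fb=\fa_2$ gives \eqref{eq:step}.

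Otherwise write $\fa_2=\prod\fp_v^{n_v}$ and put $\fq=\prod\fp_v^{\lfloor n_v/3\rfloor+1}$, both products being over all bad places. Then $\fa_2\mid\fq^3$ and $\N(\fa_1)\le Q^3\ll\N(\fa_2)$. Any ideal $\fd$ prime to $\fq$ is prime to $c$. So (A) and \eqref{eq:good} provide $\delta_\fd\in\Gamma(\fd)$ with
$$
\delta_\fd\equiv\delta_0\bmod c^2\qquad\hbox{and}\qquad\|\delta_\fd\|\le\N(\fd\fq)^{O(1)} .
$$
At a bad place, changing the entry in ($c_3$) by a multiple of $c^2$ does not change its valuation. Hence $\delta_\fd$ has depth $1$. Proposition~\ref{p:deep} with $\fb=\fa_1$ now applies, and $\nu=q$. It shows that every element of $\Gamma(\fa')$, where $\fa'=(q^2\rho)\fa_1$, is congruent to a small element modulo $\fq^3\fa_1$, and so modulo $\fa$. Since
$$
\N(\fa')\ll Q^{5/2}\N(\fa_1)\ll\N(\fa_2)^{5/6}\N(\fa_1)\le\N(\fa)^{11/12},
$$
we obtain \eqref{eq:step} from \eqref{eq:descent}.
\end{proof}

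\begin{proof}[Proof of Theorem~\ref{th:main}]
We drop the additional assumptions of \S\ref{sec:classical} and keep the notation. The affine homogeneous variety $\X$ embeds as a closed orbit in a representation of $\G$. By the finiteness theorem of Borel and Harish-Chandra in its $S$-arithmetic form (\cite{Bo1}, \cite[\S5.4]{PR}), the set $\X(O_S)$ therefore consists of finitely many $\Gamma$-orbits. If $\prod_{v\in S}\G(F_v)$ is compact, then $\Gamma$ and $\X(O_S)$ are finite and the theorem is clear. Assume that it is noncompact.

We claim that $L(\fa)\ll\log\N(\fa)$ still holds. The group $\G$ is the restriction of scalars of a simply connected, absolutely almost simple group $\G'$ over a finite extension $E$ of $F$. Theorem~\ref{th:group} applies to $\G'$ and the set of places above $S$. Identify $\G(F)$ with $\G'(E)$, and mark objects attached to $\G'$ with a prime. In terms of an $F$-basis of $E$, the coordinates of $g-I$ in either realisation are polynomials, without constant term, in its coordinates in the other. Hence $\|g\|\ll(\|g\|')^{O(1)}$, and there is a positive integer $c_0$ such that
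$$
\Gamma'(c_0n)\subset\Gamma(n)\quad\hbox{and}\quad\Gamma(c_0n)\subset\Gamma'(n)\qquad\hbox{for all integers $n\ge1$.}
$$
In particular $\Gamma'(c_0)$ is a subgroup of finite index in $\Gamma$. Write $\gamma\in\Gamma$ as $\tau\gamma_1$, with $\tau$ in a fixed finite set and $\gamma_1\in\Gamma'(c_0)$. Take $n=\N(\fa)$, which belongs to $\fa$. Theorem~\ref{th:group} gives $\gamma_2\in\gamma_1\Gamma'(c_0n)$ with $\|\gamma_2\|\le n^{O(1)}$. Then $\tau\gamma_2\in\gamma\Gamma(\fa)$, which proves the claim.

Now let $\bar x=\pi_\fa(\gamma x_0)$, where $\gamma\in\Gamma$ and $x_0$ is one of finitely many orbit representatives. The action is polynomial over $O_S$, so $\bar x$ depends only on the coset $\gamma\Gamma(\fa)$. We may therefore assume that $\|\gamma\|\le\N(\fa)^{O(1)}$. Then $x=\gamma x_0$ satisfies
$$
\height(x)\le\prod_{v\in S}\height_v(x)\ll\|\gamma\|^{O(1)}\le\N(\fa)^{O(1)} .
$$
Since $\N(\fa)\ge2$, the implied constant can be absorbed into the exponent.
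\end{proof}

\end{document}
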